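\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\def\LX{\mathfrak L(X)}
\def\TT{\mathbb T}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}

\begin{document}

\title[A short proof for rotated orbits]{Closed semigroups and rotated orbits: a short proof of a theorem of Bayart and Costakis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Bayart and Costakis asserts that a dense orbit of an operator on a complex topological vector space stays dense when its $n$-th term is multiplied by $e^{iP(n)}$, where $P$ is a real polynomial. Conversely, an orbit is dense as soon as one of these rotated orbits is somewhere dense. We give a short and self-contained proof, built around one statement on closed subsemigroups of $\CC[z]\times\TT$. It assumes none of the theorems of Shkarin, of Le\'on-Saavedra and M\"uller and of Bourdon and Feldman on which the original proof depends.
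\end{abstract}

\maketitle

\section{Introduction}

The density of an orbit of a linear operator is hard to destroy. Let $X$ be a complex topological vector space, let $\LX$ be the algebra of continuous linear operators on $X$, and let $\TT$ be the unit circle. A vector $x\in X$ is hypercyclic for $T\in\LX$, and we write $x\in HC(T)$, when $\{T^nx;\ n\geq0\}$ is dense in $X$. Background on this notion can be found in \cite{BM}, \cite{GP}.

Three classical results illustrate this stability. By a theorem of Ansari \cite{A}, a dense orbit remains dense if only every $q$-th term is kept. Le\'on-Saavedra and M\"uller \cite{LM} proved that $x$ is hypercyclic whenever $\{\lambda T^nx;\ \lambda\in\TT,\ n\geq0\}$ is dense. Bourdon and Feldman \cite{BF} proved that an orbit is dense whenever it is somewhere dense, that is, whenever its closure has an interior point.

Bayart and Costakis \cite{BC} asked which sequences of rotations can be applied to an orbit without affecting its density. They showed that some sequences fail, and that those with polynomial phases never do.

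\begin{theorem}[Bayart and Costakis]\label{MAIN}
For an operator $T\in\LX$ on a complex topological vector space $X$ and a vector $x\in X$, the three conditions below are equivalent.
\begin{itemize}
\item[(i)] $x\in HC(T)$.
\item[(ii)] For every $P\in\RR[t]$, the set $\{e^{iP(n)}T^nx;\ n\geq1\}$ is dense in $X$.
\item[(iii)] For some $P\in\RR[t]$, the set $\{e^{iP(n)}T^nx;\ n\geq1\}$ is somewhere dense in $X$.
\end{itemize}
\end{theorem}

In \cite{BC}, the proof that (i) implies (ii) starts from a theorem of Shkarin \cite{S}: if $x\in HC(T)$ and $g$ generates a compact group $G$, then $\{(T^nx,g^n);\ n\geq1\}$ is dense in $X\times G$. This is then extended by an induction which keeps track of a whole family of sequences $(g_j^{n^l})_n$. The proof that (iii) implies (i) combines the supercyclic version of the Bourdon--Feldman theorem, two further lemmas and the Le\'on-Saavedra--M\"uller theorem. Recently, Li, Ruan and Yang \cite{LRY} treated a much larger class of weights on F-spaces. They deduce that density is preserved from Shkarin's theorem and a disjointness theorem of Huang and Ye \cite{HY}, and they remove the weights by extending a result of \cite{CEM}.

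Our aim is to prove Theorem \ref{MAIN} directly, in full generality, from textbook facts only. We transport the topology of $X$ to the algebra $\CC[z]$ by means of $p\mapsto p(T)x$, and we show that \emph{a closed subsemigroup of $\CC[z]\times\TT$ which projects onto $\CC[z]$ contains $\CC[z]\times\{1\}$}. One application of this statement gives the hypercyclicity of $x$, and each further application raises the degree of the phase by one. Thus a coset argument which the original proof needs three times (inside \cite{LM}, inside \cite{S} and in its own induction) is carried out once. The induction itself involves a single sequence and takes a few lines.

Several ideas are borrowed. Passing from cosets to a continuous map into the circle, and ruling this map out by homotopy, is the method of \cite{LM} and \cite{S}, which Shkarin traces back to Furstenberg \cite{F2}; abstract versions are developed in \cite[Chapter 3]{BM} and \cite{M}. Theorem \ref{THMDENSE} is known (\cite[Theorem 3.13]{BM}, \cite[Theorem 2.4]{BC}), and our proof of it condenses the connectedness argument of \cite{BF}. Polynomial phases were viewed as iterated circle extensions by Furstenberg \cite{F1}, and the shift acting on the weights, as well as their multiplicative differences, appear in \cite{LRY}. What we add is the formulation of Theorem \ref{THMSG} for an arbitrary closed subsemigroup, and the observation that it then accounts for both the beginning and the general step of the induction.

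\section{Proof of the main result}

\subsection{The strategy}\label{SECSTRATEGY}
Passing to the quotient $X/\overline{\{0\}}$ affects none of (i), (ii), (iii). We may therefore assume that $X$ is Hausdorff, and also that $X\neq\{0\}$. Clearly, (ii) implies (i) and (iii). In turn, each of (i) and (iii) implies that the open set
$$V=\overline{\{\lambda T^nx;\ \lambda\in\TT,\ n\geq0\}}^{\,o}$$
is nonempty. From now on we suppose that $V\neq\emptyset$, and we prove (ii).

The set $V$ contains some $\lambda T^Nx$ and is invariant under rotations, so it contains $T^Nx$. Since $P(t+N)$ is again a real polynomial, it is enough to prove (ii) for $T^Nx$. Moreover, every circle $\TT y$, $y\in X$, is closed with empty interior, so that $V$ does not change when finitely many values of $n$ are discarded. Replacing $x$ by $T^Nx$, we may thus assume that $x\in V$.

Let $A=\CC[z]$ and $A_*=A\setminus\{0\}$. We give $A$ the coarsest topology for which $p\mapsto p(T)x$ is continuous: a net $(p_\alpha)$ tends to $p$ if and only if $p_\alpha(T)x\to p(T)x$. This is a vector space topology, and multiplication by a fixed $q\in A$ is continuous because $q(T)$ is. In particular, the closure of a multiplicative subsemigroup of $A$, or of $A\times\TT$, is again a subsemigroup. Setting
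$$S_m=\{\lambda z^n;\ \lambda\in\TT,\ n\geq m\},$$
we have arranged that
\begin{equation}\label{EQINT}
1\textrm{ is an interior point of }\overline{S_m}\textrm{ for every }m\geq1.
\end{equation}
The subspace $\{p(T)x;\ p\in A\}$ is somewhere dense in $X$, hence dense. Consequently, it suffices to show that $\{e^{iP(n)}z^n;\ n\geq1\}$ is dense in $A$. We shall derive two results from \eqref{EQINT}.

\begin{theorem}\label{THMDENSE}
The semigroup $S_1$ is dense in $A$.
\end{theorem}

\begin{theorem}\label{THMSG}
Let $\Gamma$ be a closed subsemigroup of $A\times\TT$ which projects onto $A$. Then $\Gamma$ contains $A\times\{1\}$.
\end{theorem}

We postpone their proofs and first explain why they give (ii).

\begin{proof}[Proof of Theorem \ref{MAIN}]
Let $\Omega$ be the space of all sequences $a=(a_n)_{n\geq0}$ in $\TT$, which is compact for the product topology. The formulas $(Ba)_n=a_{n+1}$ and $(Da)_n=a_{n+1}/a_n$ define two commuting continuous self-maps of $\Omega$. For $a\in\Omega$, put
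$$Z_a=\overline{\{(z^n,B^na);\ n\geq1\}}\subset A\times\Omega,$$
and say that $a$ is \emph{good} if $A\times\{a\}\subset Z_a$.

\smallskip
\noindent\emph{Step 1. The constant sequence $1$ is good.}
Let $\Gamma$ be the closure of the semigroup $\{(\lambda z^n,\lambda);\ \lambda\in\TT,\ n\geq1\}$. It projects onto $A$ by Theorem \ref{THMDENSE} and the compactness of $\TT$. By Theorem \ref{THMSG}, for each $p\in A$ there is a net $(\lambda_\alpha z^{n_\alpha},\lambda_\alpha)\to(p,1)$. Then $z^{n_\alpha}\to p$, as required.

\smallskip
\noindent\emph{Step 2. If $Da$ is good, then $a$ is good.}
It is enough to check that Theorem \ref{THMSG} applies to the closed set
$$\Gamma=\{(p,\lambda)\in A\times\TT;\ (p,\lambda a)\in Z_a\}.$$
Given $p\in A$, choose a net such that $z^{n_\alpha}\to p$ and $B^{n_\alpha}Da\to Da$. Along a subnet, $B^{n_\alpha}a$ tends to some $b\in\Omega$. Then $Db=Da$, which means that $b=\lambda a$ for some $\lambda\in\TT$. Hence $(p,\lambda)\in\Gamma$, and $\Gamma$ projects onto $A$.

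Now let $(p,\lambda)$ and $(q,\mu)$ belong to $\Gamma$. Since $Z_a$ is invariant under $(r,b)\mapsto(zr,Bb)$, it contains $(pz^n,\lambda B^na)$ for every $n\geq1$. By continuity, the map $(r,b)\mapsto(pr,\lambda b)$ therefore sends $Z_a$ into itself. Applying it to $(q,\mu a)$, we get $(pq,\lambda\mu)\in\Gamma$. Hence $\Gamma$ is a semigroup.

\smallskip
To conclude, let $a_n=e^{iP(n)}$ with $\deg P\leq d$. Then $D^{d+1}a=1$, so $a$ is good by the two steps. For each $p\in A$ we have $(p/a_0,a)\in Z_a$, which provides a net such that $z^{n_\alpha}\to p/a_0$ and $a_{n_\alpha}\to a_0$. Thus $e^{iP(n_\alpha)}z^{n_\alpha}\to p$.
\end{proof}

\subsection{Preparatory lemmas}
The first lemma is the usual dense range property of $p(T)$ (see \cite{B}, \cite{BF}, \cite{W}).

\begin{lemma}\label{LEMRANGE}
For every $p\in A_*$, the ideal $pA$ is dense in $A$.
\end{lemma}
\begin{proof}
A composition of continuous maps with dense range has dense range, so we may take $p=z-w$ with $w\in\CC$. Then $pA$ is the kernel of the functional $f(q)=q(w)$. Suppose that it misses $q+W$ for some $q\in A$ and some balanced neighbourhood $W$ of $0$. Then $|f|<|f(q)|$ on $W$, so $f$ is continuous. By \eqref{EQINT}, every constant $c$ close to $1$ lies in $\overline{S_1}$, so that $|c|=|f(c)|$ lies in the closure of $\{|w|^n;\ n\geq1\}$. This is impossible, since that closure is countable.
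\end{proof}

The second one imitates the familiar contraction of the infinite-dimensional sphere.

\begin{lemma}\label{LEMCONTR}
The set $A_*$ is dense in $A$ and contractible. In particular, it is connected.
\end{lemma}
\begin{proof}
The constants $1/n$ tend to $0$, whence the density. The continuous maps
$$(s,p)\mapsto(1-s)p+szp\qquad\textrm{and}\qquad(s,p)\mapsto(1-s)zp+s$$
send $[0,1]\times A_*$ into $A_*$. The first joins the identity to $p\mapsto zp$, and the second joins $p\mapsto zp$ to the constant map $1$.
\end{proof}

\subsection{Proof of Theorem \ref{THMDENSE}}
Let $M$ be the semigroup $\overline{S_1}$ and let $U$ be its interior, which contains $1$. We claim that, for $p,q\in A$,
\begin{equation}\label{EQCANCEL}
p\in M\ \textrm{ and }\ pq\in U\ \implies\ q\in M.
\end{equation}
Indeed, approximating $p$ by elements of $S_1$, we find $\lambda\in\TT$ and $m\geq1$ such that $\lambda z^mq\in U\subset M$. Multiplying by $S_1$ gives $qS_{m+1}\subset M$. Since $1\in\overline{S_{m+1}}$, we obtain $q\in M$.

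Now let $p\in M\cap A_*$. Lemma \ref{LEMRANGE} yields $q\in A$ with $pq\in U$, and $q\in M$ by \eqref{EQCANCEL}. By \eqref{EQCANCEL} again, the neighbourhood $\{r\in A;\ qr\in U\}$ of $p$ is contained in $M$. Thus the nonempty set $M\cap A_*$ is both open and closed in $A_*$. By Lemma \ref{LEMCONTR}, $M$ contains $A_*$, hence $M=A$.\qed

\subsection{Proof of Theorem \ref{THMSG}}
We use three standard properties of the circle.
\begin{itemize}
\item[(a)] A nonempty closed subsemigroup of $\TT$ is a subgroup, and so equals $\{\lambda\in\TT;\ \lambda^k=1\}$ for some integer $k\geq0$ (the value $k=0$ gives $\TT$).
\item[(b)] For every topological space $Y$, the projection $Y\times\TT\to Y$ is a closed map.
\item[(c)] A continuous map from a contractible space into $\TT$ can be written $e^{i\varphi}$ with $\varphi$ real-valued and continuous. This follows from the homotopy lifting property of $\RR\to\TT$ \cite[Proposition 1.30]{H}.
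\end{itemize}

For $p\in A$, let $\Gamma_p=\{\lambda\in\TT;\ (p,\lambda)\in\Gamma\}$. These sets are nonempty and closed, and they satisfy $\Gamma_p\Gamma_q\subset\Gamma_{pq}$. By (a), $\Gamma_1=\{\lambda\in\TT;\ \lambda^k=1\}$ for some $k\geq0$.

Let $p\in A_*$ and $\lambda,\mu\in\Gamma_p$. By Lemma \ref{LEMRANGE}, there is a net $(q_\alpha)$ with $pq_\alpha\to1$. Pick $\nu_\alpha\in\Gamma_{q_\alpha}$; along a subnet, $\nu_\alpha$ tends to some $\nu\in\TT$. Since $\Gamma$ is a closed semigroup, both $\lambda\nu$ and $\mu\nu$ belong to $\Gamma_1$, so that $\lambda^k=\mu^k$. We may therefore define
$$\chi:A_*\to\TT,\qquad\chi(p)=\lambda^k\ \textrm{ for any }\lambda\in\Gamma_p.$$
Clearly $\chi(pq)=\chi(p)\chi(q)$. Moreover $\chi$ is continuous by (b): if $C\subset\TT$ is closed, then $\chi^{-1}(C)$ is the intersection of $A_*$ with the projection of the closed set $\{(p,\lambda)\in\Gamma;\ \lambda^k\in C\}$.

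By Lemma \ref{LEMCONTR} and (c), $\chi=e^{i\varphi}$, where $\varphi:A_*\to\RR$ is continuous and $\varphi(1)=0$. For fixed $q\in A_*$, the continuous function $p\mapsto\varphi(pq)-\varphi(p)-\varphi(q)$ takes its values in $2\pi\ZZ$ and vanishes at $p=1$. As $A_*$ is connected,
$$\varphi(pq)=\varphi(p)+\varphi(q)\qquad\textrm{for all }p,q\in A_*.$$
In particular $\varphi(\TT)$ is a compact subgroup of $\RR$, hence is $\{0\}$, and $\varphi(\lambda z^n)=n\varphi(z)$ for all $\lambda\in\TT$ and $n\geq1$. By Theorem \ref{THMDENSE}, $\varphi$ maps the connected set $A_*$ into the closed discrete set $\varphi(z)\ZZ$. Therefore $\varphi=0$ and $\chi=1$.

Finally, let $p\in A_*$ and $\lambda\in\Gamma_p$. We have shown that $\lambda^k=1$. Hence $\lambda^{-1}\in\Gamma_1$ and $1\in\Gamma_p\Gamma_1\subset\Gamma_p$. So $\Gamma$ contains $A_*\times\{1\}$, and also its closure $A\times\{1\}$. This completes the proof of Theorem \ref{THMSG}, and with it that of Theorem \ref{MAIN}.\qed

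\subsection{Consequences and remarks}
For complex spaces, the three classical results recalled in the introduction have been proved along the way. Those of Le\'on-Saavedra and M\"uller and of Bourdon and Feldman are contained in the fact that $V\neq\emptyset$ implies (ii). Ansari's theorem follows because $a_n=e^{2\pi in/q}$ is good: if $a_{n_\alpha}\to1$, then $n_\alpha$ is eventually a multiple of $q$.

Although we did not need it, the same argument controls several phases at once. This recovers the case $G=\TT$ of \cite[Theorem 2.2]{BC} for complex spaces, which is the main tool of the original proof.

\begin{corollary}
Let $x\in HC(T)$ and let $P_1,\dots,P_r\in\RR[t]$ vanish at $0$. Then the closure of $\{(T^nx,e^{iP_1(n)},\dots,e^{iP_r(n)});\ n\geq1\}$ contains $X\times\{(1,\dots,1)\}$.
\end{corollary}
\begin{proof}
Here $V=X$, so $x$ need not be replaced in Section \ref{SECSTRATEGY}. Define good elements of $\Omega^r$ as before, with $B$ acting on each of the $r$ components. By Step 1, $(1,\dots,1)$ is good. For any fixed $j$, Step 2 holds word for word if $D$ and the scalars act on the $j$-th component only. Applying it $d+1$ times to each component, where $d$ bounds the degrees, we find that the $r$-tuple of sequences $(e^{iP_j(n)})_{n\geq0}$ is good. The closure in the statement thus contains $(p(T)x,1,\dots,1)$ for every $p\in A$, and the vectors $p(T)x$ are dense in $X$.
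\end{proof}

\end{document}
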